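\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{tr}
\newcommand{\dif}{\mathrm{d}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Complete stable hypersurfaces]{Complete noncompact stable hypersurfaces with positive constant higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A closed stable hypersurface of $\mathbb R^{n+1}$ with constant $(r+1)$-th anisotropic mean curvature $H^F_{r+1}$ is a Wulff shape. We show that this fails for complete hypersurfaces, even in the isotropic case $F\equiv1$. If $(r-1)(n-r-2)>4$ and $F$ is invariant under $O(n-r)\times O(r+1)$, there is a noncompact, properly embedded, stable hypersurface with positive constant $H^F_{r+1}$, finite area and finite enclosed volume. For $n\ge9$ this covers all $r$ with $2\le r\le n-3$. For $F\equiv1$, $r\geq2$ and $n\ge r+20$ we also find strongly stable examples. Thus the higher order version of do Carmo's question has a negative answer for every mean curvature of order at least three.
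\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth positive function $F$ on the unit sphere $S^n$, $n\ge2$, for which
\[
A_F=D^2F+F1
\]
is positive definite everywhere. The Wulff shape of $F$ is the convex hypersurface parametrized by $\phi(x)=F(x)x+(\grad_{S^n}F)_x$, $x\in S^n$.

For a hypersurface $X\colon M\to\mathbb R^{n+1}$ with unit normal $\nu$, the anisotropic principal curvatures are the eigenvalues of $S_F=\dif(\phi\circ\nu)=A_F\circ\dif\nu$. We write $\sigma_r$ for their $r$-th elementary symmetric function, and $H^F_r=\sigma_r/\binom nr$. When $F\equiv1$ this is the usual $r$-th mean curvature $H_r$. We orient boundaries by the outer normal. The inner normal convention of \cite{HL} is recovered by replacing $F(x)$ with $F(-x)$.

The hypersurfaces with constant $H^F_{r+1}$ are the critical points of
\[
\mathscr A_{r,F}=\int_MF(\nu)\sigma_r\,\dif A
\]
under compactly supported variations that preserve volume. The second variation is $(r+1)Q(\psi)$, where $\psi$ is the normal velocity and $Q$ is the quadratic form \eqref{Q} below. The hypersurface is \emph{stable} if $Q(\psi)\ge0$ for all $\psi\in C_c^\infty(M)$ with $\int_M\psi\,\dif A=0$. It is \emph{strongly stable} if $Q(\psi)\ge0$ for all $\psi\in C_c^\infty(M)$. Its \emph{index} is the index of $Q$ on $C_c^\infty(M)$.

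Closed stable hypersurfaces were classified by Barbosa and do Carmo \cite{BdC} for $F\equiv1$ and $r=0$, by Alencar, do Carmo and Rosenberg \cite{AdR} for $F\equiv1$, and by Palmer \cite{P} for $r=0$. The general result is due to He and Li.

\begin{theorem}[\cite{HL}]\label{thmHL}
Let $0\le r\le n-1$. A closed connected hypersurface with constant $H^F_{r+1}$ is stable exactly when it is a translated and rescaled Wulff shape.
\end{theorem}

Is compactness needed when the constant is positive? For $F\equiv1$ and $r=0$ this is the question of do Carmo \cite{dC}: must a complete noncompact stable hypersurface with constant mean curvature be minimal? The answer is yes in low dimensions (see \cite{dS}, \cite{LR}, \cite{Ch}, \cite{ENR}), and in all dimensions under polynomial volume growth \cite{AdC}. For $F\equiv1$ and $r=1$, Alencar, Santos and Zhou \cite{ASZ} excluded strongly stable examples under a polynomial growth condition on $\int\sigma_1\,\dif A$. To our knowledge, no complete noncompact stable hypersurface of Euclidean space with positive constant $H_{r+1}$ was known, for any $r$.

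Our main result gives such hypersurfaces for almost all $n$ and $r$.

\begin{theorem}\label{thmA}
Suppose that $0\le r\le n-1$ and
\begin{equation}\label{cond}
(r-1)(n-r-2)>4 .
\end{equation}
Let $F$ be invariant under $O(n-r)\times O(r+1)$, for example $F\equiv1$. Then there is a smooth, properly embedded hypersurface
\begin{equation}\label{form}
M=\{(x,y)\in\mathbb R^{n-r}\times\mathbb R^{r+1}:\ |y|=\rho(|x|)\},\qquad \rho\colon[0,\infty)\to(0,\infty),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $H^F_{r+1}=1$, and $H^F_1,\dots,H^F_r$ are positive.
\item[(ii)] $M$ is stable and has index one.
\item[(iii)] $M$ has finite area and encloses a finite volume. Moreover, $\rho(s)=O(s^{2-n+r})$ as $s\to\infty$, and $\int_{M\cap\{|x|\le R\}}\sigma_r\,\dif A=O(R^{n-r})$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{cond} holds for $n=8$ and $r=3,4$, and for all $n\ge9$ and $2\le r\le n-3$. In higher dimensions even strong stability is possible.

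\begin{theorem}\label{thmB}
Let $F\equiv1$, $2\le r\le n-3$ and $8r(n-r)<(r-1)(n-r-2)^2$. This holds whenever $r\ge2$ and $n\ge r+20$. Then there is a smooth, strongly stable hypersurface of the form \eqref{form} with $H_{r+1}=1$ and $H_1,\dots,H_r>0$.
\end{theorem}

The next result shows that the range of $r$ in Theorem \ref{thmA} is close to optimal. Let $\Gamma_{r+1}$ be the component of $\{\sigma_{r+1}>0\}\subset\mathbb R^n$ that contains the positive cone.

\begin{theorem}\label{thmC}
Let $F$ be arbitrary. Let $X\colon M\to\mathbb R^{n+1}$ be complete, connected and stable, with constant $H^F_{r+1}$ and with anisotropic principal curvatures in $\Gamma_{r+1}$. Assume either that $r=n-1$, or that $r\le1$ and the integral of $\sigma_r$ over geodesic balls grows at most polynomially. Then $X(M)$ is a translated and rescaled Wulff shape.
\end{theorem}

\begin{remark}
Take $F\equiv1$ and $n\ge9$, and consider complete hypersurfaces with curvatures in $\Gamma_{r+1}$ and polynomial growth of $\int\sigma_r\,\dif A$. In this class Theorem \ref{thmHL} remains true for $r=0,1,n-1$ and is false for $2\le r\le n-3$. We do not settle $r=n-2$, nor the eight pairs with $n\le8$ and $2\le r\le n-3$ that violate \eqref{cond}. Do Carmo's original question, with $r=0$ and no growth condition, is not answered here.
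\end{remark}

\begin{remark}
A closed embedded hypersurface with constant $H^F_{r+1}$ is a Wulff shape, by Ros \cite{R} for $F\equiv1$ and by He, Li, Ma and Ge \cite{HLMG} in general. For $r=0$ and $F\equiv1$, finite area and finite volume can replace compactness \cite{DM}. Theorem \ref{thmA} shows that they cannot do so under \eqref{cond}.
\end{remark}

The examples are suggested by the following observation. Put $d=n-r$. For $F\equiv1$, a thin tube $|y|=\rho(x)$ has $\sigma_{r+1}\approx-\rho^{-r}\Delta\rho$. So $\sigma_{r+1}=1$ resembles the Lane--Emden equation $-\Delta\rho=\rho^r$ on $\mathbb R^d$, and \eqref{cond} says that $r>(d+2)/(d-2)$. We obtain Theorem \ref{thmA} by minimizing a renormalized form of $\mathscr A_{r,F}$ among symmetric bodies of fixed volume that contain a $d$-plane. The supercritical exponent prevents the volume from spreading out along the plane.

The symmetry reduction is the one used by Hsiang \cite{Hs} for constant mean curvature. Compactness through radial decay goes back to Strauss \cite{St}. Theorem \ref{thmB} is modeled on the stable Lane--Emden solutions of Joseph and Lundgren \cite{JL}, and Theorem \ref{thmC} uses the test function of \cite{HL}.

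\section{Preliminaries}

The letters $C$ and $c_0$ denote positive constants that may change from line to line. Set
\[
P_r=\sigma_rI-\sigma_{r-1}S_F+\dots+(-1)^rS_F^r,\qquad T_r=P_rA_F,\qquad K=\langle T_r\circ\dif\nu,\dif\nu\rangle .
\]
The operator $T_r$ is symmetric. Define $J\psi=\DIV(T_r\grad\psi)+K\psi$ and
\begin{equation}\label{Q}
Q(\psi)=\int_M\big(\langle T_r\grad\psi,\grad\psi\rangle-K\psi^2\big)\dif A .
\end{equation}
We also write
\[
u=\langle X,\nu\rangle,\qquad U=\trace(P_rS_F^2)=\sigma_1\sigma_{r+1}-(r+2)\sigma_{r+2}.
\]
The following local formulas are Lemmas 3.1, 3.2 and 4.3 of \cite{HL}, written in our sign convention.

\begin{lemma}\label{lemHL}
Suppose that $\sigma_{r+1}$ is constant on $M$.
\begin{enumerate}
\item[(i)] Under a variation with normal velocity $\psi$, the derivative of $\sigma_{r+1}$ is $-J\psi$. In particular, $J\langle\nu,e\rangle=0$ for every constant vector $e$.
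\item[(ii)] $Ju=(r+1)\sigma_{r+1}$ and $J(F(\nu))=U$.
\item[(iii)] $\DIV P_r\big(F(\nu)X^\top-u\,(\grad_{S^n}F)\circ\nu\big)=(n-r)F(\nu)\sigma_r-(r+1)u\sigma_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemcone}
If the anisotropic principal curvatures lie in $\Gamma_{r+1}$, then $\sigma_1,\dots,\sigma_{r+1}$ are positive, $T_r$ is positive definite, and
\[
|P_r|+|T_r|\le C\sigma_r,\qquad c_0U\le K\le CU,
\]
with constants depending only on $F$ and $n$.
\end{lemma}

\begin{proof}
The symmetric operator $\tilde S=A_F^{1/2}\,\dif\nu\,A_F^{1/2}$ is conjugate to $S_F$. Let $\tilde P$ be its $r$-th Newton transformation. By G{\aa}rding's theory \cite{G}, $\sigma_1,\dots,\sigma_{r+1}>0$ and $\tilde P>0$. The claims now follow from
\[
\trace\tilde P=(n-r)\sigma_r,\qquad T_r=A_F^{1/2}\tilde PA_F^{1/2},
\]
together with $K=\trace(A_F^{-1}\tilde S\tilde P\tilde S)$ and $U=\trace(\tilde S\tilde P\tilde S)$.
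\end{proof}

From here to the end of Section 5 we assume that $2\le r\le n-3$ and that $F$ is invariant under $O(n-r)\times O(r+1)$. Put
\[
d=n-r\ge3,\qquad q=d-1,\qquad j=\min(q,r).
\]
For $\omega\in S^q$ and $\eta\in S^r$, let $f(\theta)=F(\omega\sin\theta,\eta\cos\theta)$ and $\kappa=f''+f>0$. Then
\[
\phi(\omega\sin\theta,\eta\cos\theta)=(\alpha(\theta)\omega,\beta(\theta)\eta),
\]
where $\alpha=f\sin\theta+f'\cos\theta$ and $\beta=f\cos\theta-f'\sin\theta$. Since $f$ is even about $0$ and about $\pi/2$,
\begin{equation}\label{ab}
\alpha'=\kappa\cos\theta,\qquad\beta'=-\kappa\sin\theta,\qquad\alpha(0)=\beta(\pi/2)=0 .
\end{equation}
Hence on $[0,\pi/2]$ the functions $\alpha$ and $\beta$ are comparable to $\sin\theta$ and $\cos\theta$ respectively.

Consider a curve $(s(\tau),\rho(\tau))$ in $(0,\infty)^2$ with $\dot s=\cos\theta$ and $\dot\rho=-\sin\theta$. It generates the hypersurface $X=(s\omega,\rho\eta)$, with normal $\nu=(\omega\sin\theta,\eta\cos\theta)$. The anisotropic principal curvatures are
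\[
a=\alpha/s\quad(q\text{ times}),\qquad b=\beta/\rho\quad(r\text{ times}),\qquad c=\kappa\dot\theta .
\]
On the tangent spaces to $S^q$, to $S^r$ and to the curve, $T_r$ acts by scalars $T_a$, $T_b$, $T_c$ that depend only on $\tau$. Define $G_i(s,\rho,\theta)$ by
\[
(s+z\alpha)^q(\rho+z\beta)^r=\sum_iG_iz^i .
\]
Then $G_0=s^q\rho^r$, $\dif A=G_0\,\dif\tau\,\dif\omega\,\dif\eta$, and
\begin{equation}\label{sig}
G_0\sigma_i=G_i+c\,G_{i-1}.
\end{equation}
If $a,b>0$ and $\sigma_{r+1}>0$, then $\sigma_{r+1}$ stays positive when $c$ is increased. Therefore
\begin{equation}\label{adm}
a,\ b,\ \sigma_{r+1}>0\quad\Longrightarrow\quad\text{the curvatures lie in }\Gamma_{r+1}.
\end{equation}

We now construct a nonnegative first order Lagrangian for $\sigma_{r+1}$. Let
\begin{equation}\label{p}
p(s,\rho,\theta)=\kappa G_r=\kappa\sum_{i=0}^j\binom qi\binom ri s^{q-i}\rho^i\alpha^i\beta^{r-i},
\end{equation}
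and
\[
\Phi(s,\rho;v_1,v_2)=\int_0^{\pi/2}p(s,\rho,t)\,(v_2\cos t-v_1\sin t)_+\,\dif t .
\]
For $s,\rho\geq0$ the function $\Phi$ is convex and positively homogeneous of degree one in $(v_1,v_2)$. It is $C^1$ where $(v_1,v_2)\ne0$. At $(v_1,v_2)=(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$, we have
\[
\Phi=\int_0^\theta p\,\sin(\theta-t)\,\dif t,\qquad
\frac{\partial\Phi}{\partial v_2}=\int_0^\theta p\,\cos t\,\dif t=:\mu(s,\rho,\theta).
\]
The term $i=0$ of \eqref{p} gives
\begin{equation}\label{mulow}
\mu\ge c_0s^q\theta .
\end{equation}

\begin{lemma}\label{lemEL}
Along a $C^2$ curve with $0\le\theta\le\pi/2$,
\[
\frac{\dif\mu}{\dif\tau}+\Phi_\rho=G_0\,\sigma_{r+1}\cos\theta .
\]
\end{lemma}

\begin{proof}
Direct differentiation shows that the left side equals
\[
\cos\theta\Big(p\,\dot\theta+\int_0^\theta(p_s\cos t-p_\rho\sin t)\,\dif t\Big).
\]
By \eqref{ab}, the generating function $G=\sum G_iz^i$ satisfies $G_\theta=z\kappa(G_s\cos\theta-G_\rho\sin\theta)$. Thus $\partial_\theta G_{r+1}=p_s\cos\theta-p_\rho\sin\theta$. At $\theta=0$ the polynomial $G$ has degree $r$ in $z$, so $G_{r+1}=0$ there. The integral therefore equals $G_{r+1}$, and \eqref{sig} finishes the proof.
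\end{proof}

\section{A variational problem for the generating curve}

In this section we assume \eqref{cond}. A \emph{profile} is a locally Lipschitz curve $\gamma=(s,\rho)$ in $(0,\infty)\times[0,\infty)$, defined on an open interval, such that $s$ is nondecreasing from $0$ to $\infty$ and $\rho$ is nonincreasing with limit $0$. Horizontal and vertical segments are allowed, and $\rho$ may be unbounded. Define
\[
E(\gamma)=\int\Phi(s,\rho;\dot s,-\dot\rho),\qquad V(\gamma)=\frac1{r+1}\int s^q\rho^{r+1}\dot s .
\]
Both are independent of the parametrization, and $V(\gamma)$ is the integral of $s^q\rho^r\,\dif s\,\dif\rho$ over the region below $\gamma$. Under dilations, $E$ has degree $d$ and $V$ has degree $n+1$.

\begin{lemma}\label{lembound}
Let $(S,R)$ be a point of a profile $\gamma$. Then
\[
E(\gamma)\ge c_0S^{d-2}R^2\quad\text{if }R\le S,\qquad
E(\gamma)\ge c_0S^{q-j}R^{j+1}\quad\text{if }R\ge S .
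\]
\end{lemma}

\begin{proof}
Let $v_1,v_2\ge0$ and $0<\delta\le1$. Using the term $i=0$ of \eqref{p} for $t\le\arctan\delta$, and the term $i=j$ for $t\le\pi/4$, we get
\begin{equation}\label{Philow}
\Phi\ge c_0s^q\delta\,(v_2-\delta v_1)_+,\qquad \Phi\ge c_0s^{q-j}\rho^j(v_2-v_1)_+ .
\end{equation}

Suppose $0<R\le S$. On the part of $\gamma$ after $(S,R)$, apply the first inequality with $\delta=\frac R{2S}(S/s)^q$. Since $q\ge2$, we have $\int_S^\infty\delta\,\dif s\le R/2$, while $\rho$ drops by $R$. As $s^q\delta=RS^{q-1}/2$, the first claim follows.

Suppose $R\ge S$. The curve meets the diagonal at a point $(D,D)$ with $S\le D\le R$. If $D\ge R/8$, the first claim gives $E\ge c_0R^d\ge c_0S^{q-j}R^{j+1}$. Otherwise $S\le s\le R/8$ on the arc where $\rho$ drops from $R$ to $R/2$. We then integrate the second inequality of \eqref{Philow} over this arc.
\end{proof}

\begin{proposition}\label{propmin}
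The quotient $E/V^{d/(n+1)}$ attains a positive minimum among profiles with $E<\infty$ and $V>0$.
\end{proposition}

\begin{proof}
By scaling, it suffices to maximize $V$ among profiles with $E\le1$. The supremum is positive, as a dilate of $\rho=(1-s)_+$ shows. By Lemma \ref{lembound}, every profile with $E\le1$ satisfies $\rho\le g(s)$, where
\begin{equation}\label{g}
g(s)=Cs^{-(q-j)/(j+1)}\quad(s\le1),\qquad g(s)=Cs^{-(d-2)/2}\quad(s\ge1).
\end{equation}
The function $s^qg^{r+1}$ is integrable on $(0,\infty)$. Near $0$ it is a multiple of $s^q$ if $j=q$, and of $s^r$ if $j=r$. Integrability at infinity means $(r+1)(d-2)>2d$, which is \eqref{cond}.

Take a maximizing sequence and parametrize each curve by $t=s-\rho$. If $\rho$ is bounded, extend the curve to all $t\in\mathbb R$ by $(s,\rho)=(0,-t)$. Then $s$ and $\rho$ are $1$-Lipschitz on $\mathbb R$, and they are uniformly bounded at $t=0$. So a subsequence converges locally uniformly, and its derivatives converge weakly-$*$.

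By \eqref{g}, the part $\gamma$ of the limit curve on which $s>0$ is a profile. Since $\Phi$ is continuous, nonnegative and convex in the velocity, lower semicontinuity on compact intervals gives $E(\gamma)\le1$. The characteristic functions of the regions below the curves converge almost everywhere, and they vanish above the graph of $g$. By dominated convergence, $V(\gamma)$ is the supremum.
\end{proof}

Fix a minimizer $\gamma$ and put
\[
\Lambda=\frac{d}{n+1}\cdot\frac{E(\gamma)}{V(\gamma)}>0 .
\]
Parametrize $\gamma$ by arclength $\tau\in I=(\tau_0,\infty)$, where $\tau_0\ge-\infty$. Then $\dot s=\cos\theta$ and $\dot\rho=-\sin\theta$ for a measurable function $\theta\colon I\to[0,\pi/2]$. Define
\begin{equation}\label{m}
m(\tau)=\int_{\tau_0}^\tau(\Lambda G_0\cos\theta-\Phi_\rho).
\end{equation}
The integral converges, because $E$ and $V$ are finite, $\rho$ is bounded away from zero near $\tau_0$, and $0\le\rho\,\Phi_\rho\le j\Phi$.

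\begin{lemma}\label{lemC1}
The curve $\gamma$ is $C^1$, and $\theta>0$, $\rho>0$ and $\mu=m$ on $I$. Where $\theta<\pi/2$, the curve is smooth and $\sigma_{r+1}=\Lambda$, that is,
\begin{equation}\label{ode}
\kappa G_r\dot\theta=\Lambda G_0-G_{r+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be bounded and measurable with compact support in $I$, and put $\varphi(\tau)=\int_\tau^\infty w$. The curve $\gamma_\varepsilon=(s,\rho+\varepsilon\varphi)$ is a profile whenever $\sin\theta+\varepsilon w\ge0$. The bounds stated after \eqref{m} justify differentiation under the integral sign, and Fubini's theorem gives
\[
\frac{\dif}{\dif\varepsilon}\Big|_{0}(E-\Lambda V)(\gamma_\varepsilon)
=\int_I\big(\mu w+(\Phi_\rho-\Lambda G_0\cos\theta)\varphi\big)=\int_I(\mu-m)w .
\]
We may take any $w\ge0$ with $\varepsilon\ge0$. If $w$ vanishes outside $\{\theta\ge\delta\}$ for some $\delta>0$, we may take small $\varepsilon$ of either sign. By minimality, $\mu\ge m$ almost everywhere, with equality almost everywhere on $\{\theta>0\}$. As $\mu=0$ when $\theta=0$, we obtain
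\[
\mu(s,\rho,\theta)=m_+\quad\text{almost everywhere.}
\]
The function $\mu$ is continuous, and strictly increasing in $\theta\in[0,\pi/2]$. Hence $\theta$ has a continuous representative, and $\gamma$ and $m$ are $C^1$.

Where $m\le0$ we have $\theta=0$, and so $\dot m=\Lambda G_0\ge0$. Since $m\to0$ at $\tau_0$, this forces $m\ge0$ on $I$. At a zero of $m$ with $\rho>0$ we would have $\dot m>0$, which is impossible at a minimum. So $m>0$ near $\tau_0$. On compact subintervals of $I$, \eqref{mulow} gives $\Phi_\rho\le C\theta^2\le Cm$, and therefore $\dot m\ge-Cm$. It follows that $m>0$ on $I$. Thus $\theta>0$, so $\rho$ is strictly decreasing and hence positive.

Where $\theta<\pi/2$ we have $\mu_\theta=p\cos\theta>0$, so $\theta$ is $C^1$ there. Differentiating $\mu=m$ and using Lemma \ref{lemEL}, we get $\sigma_{r+1}=\Lambda$. Smoothness follows from \eqref{ode}.
\end{proof}

\begin{lemma}\label{lemvert}
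We have $\theta<\pi/2$ on $I$.
\end{lemma}

\begin{proof}
Let $Z=\{\theta=\pi/2\}$. On $Z$ the right side of \eqref{ode} equals $G_0h(s)$, where
\[
h(s)=\Lambda-\binom q{r+1}\Big(\frac{\alpha(\pi/2)}s\Big)^{r+1}.
\]
Suppose that $h>0$ at some $\tau_1\in Z$. Then $\dot\theta>0$ at all points of $I\setminus Z$ near $\tau_1$, so $\theta$ cannot drop below $\pi/2$ just after $\tau_1$. While $\theta=\pi/2$, both $s$ and $h(s)$ are constant. Hence $[\tau_1,\infty)\subset Z$, which contradicts $s\to\infty$. In the same way, $h<0$ at $\tau_1\in Z$ gives $(\tau_0,\tau_1]\subset Z$, which contradicts $s\to0$.

So $h=0$ on $Z$. If $Z\ne\emptyset$, then $q\ge r+1$, and consequently $G_r>0$ on $Z$. The system formed by \eqref{ode}, $\dot s=\cos\theta$ and $\dot\rho=-\sin\theta$ is therefore regular at each point of $Z$, and the vertical line through that point solves it. Since $Z\neq I$, some component of $I\setminus Z$ has an endpoint in $Z$. This contradicts uniqueness for the system.
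\end{proof}

Thus $\gamma$ is the graph of a smooth positive function $\rho(s)$ on $(0,\infty)$, with $\rho'=-\tan\theta<0$. From \eqref{mulow}, \eqref{m} and $\mu=m$ we obtain
\begin{equation}\label{flux}
c_0s^q\theta\le\mu\le\Lambda Y(s),\qquad Y(s)=\int_0^st^q\rho(t)^r\,\dif t .
\end{equation}

\begin{lemma}\label{lemaxis}
The function $\rho(|x|)$ extends smoothly to $\mathbb R^d$.
\end{lemma}

\begin{proof}
We first show that $\rho$ is bounded. If $q\le r$, this follows from \eqref{g}.

Let $q\ge r+1$, and suppose that $\binom q{r+1}a^{r+1}>\Lambda$ at some $s_1$. Wherever this inequality holds, \eqref{ode} gives $\dot\theta<0$, so $a=\alpha/s$ is strictly decreasing there. Hence the inequality holds on all of $(0,s_1]$, and $\theta\ge\theta(s_1)>0$ on this interval. The term $i=r$ of \eqref{p} then gives $\mu\ge c_0s^{q-r}\rho^r$. By \eqref{flux}, $Y'\le Cs^rY$ on $(0,s_1]$. Since $Y(0)=0$, this implies $Y=0$ there, a contradiction. So $a$ is bounded. Then $\theta=O(s)$ as $s\to0$, and $\rho$ is again bounded.

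In both cases $\rho$ has a limit $\rho_0\in(0,\infty)$ as $s\to0$, and \eqref{flux} gives $\theta=O(s)$. Consequently $\Phi_\rho=O(s^{q+2})$. By \eqref{ab}, $\mu=\int_0^\theta G_r\,\alpha'\,\dif t$. Dividing $\mu=m$ by $s^{q+1}$, we find
\[
\sum_{i=0}^j\binom qi\binom ri\rho_0^i\,\beta(0)^{r-i}\,\frac{a^{i+1}}{i+1}\longrightarrow\frac{\Lambda\rho_0^r}{q+1}\qquad(s\to0).
\]
So $a$ has a limit $a_0>0$. Also $b\to\beta(0)/\rho_0>0$. By \eqref{ode}, $c$ is a continuous function of $a,b>0$, so it has a limit too. Since $c=\dif\alpha/\dif s$ and $a=\alpha/s$, this limit is $a_0$.

It follows that $\rho'/s$ and $\rho''$ have the same limit at $0$, so $\rho(|x|)$ is $C^2$ on $\mathbb R^d$. The hypersurface \eqref{form} is thus a $C^2$ solution of $\sigma_{r+1}=\Lambda$. By \eqref{adm} and Lemma \ref{lemcone}, the equation is elliptic along it. Hence it is smooth \cite[Lemma 17.16]{GT}.
\end{proof}

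\begin{lemma}\label{lemdecay}
We have $Y(\infty)<\infty$. As $s\to\infty$, $\theta=O(s^{1-d})$ and $\rho=O(s^{2-d})$.
\end{lemma}

\begin{proof}
Suppose that $\rho=O(s^{-\ell})$ with $\ell>2/(r-1)$. By \eqref{g} and \eqref{cond}, this holds for $\ell=(d-2)/2$. If $r\ell<d$, then \eqref{flux} gives $\theta=O(s^{1-r\ell})$. Since $r\ell>2$, we get
\[
\rho(s)=\int_s^\infty\tan\theta=O(s^{-(r\ell-2)}).
\]
The map $\ell\mapsto r\ell-2$ multiplies the distance from $2/(r-1)$ by $r$. We decrease the initial $\ell$ slightly, if necessary, so that $r\ell=d$ never occurs. After finitely many steps we reach $r\ell>d$, and so $Y(\infty)<\infty$. The other two claims now follow from \eqref{flux}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $M$ be the hypersurface \eqref{form} generated by the minimizer of Section 3. It is smooth and properly embedded, hence complete, and it satisfies $\sigma_{r+1}=\Lambda>0$. By \eqref{adm}, its curvatures lie in $\Gamma_{r+1}$. After a dilation, which does not affect (ii) or (iii), this gives (i).

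The enclosed volume is a constant multiple of $V(\gamma)$. The area is a constant multiple of $\int_0^\infty s^q\rho^r/\cos\theta\,\dif s$, which is finite by Lemma \ref{lemdecay}. For large $s$, all the $G_i$ are $O(s^q)$ and $G_r\ge c_0s^q$. Hence $c$ is bounded, by \eqref{ode}, and $G_0\sigma_r=O(s^q)$, by \eqref{sig}. This proves (iii).

We turn to stability. Let $\psi\in C_c^\infty(M)$ have integral zero. The submanifold $M\cap\{x=0\}$ has codimension $d\ge3$, so it has zero capacity. By approximation in $H^1$, with a small correction that keeps the integral zero, we may assume that $\psi$ vanishes near it.

Let $\bar\psi$ be the average of $\psi$ over $\omega\in S^q$, and let $\psi_0$ be the average of $\bar\psi$ over $\eta\in S^r$. Put $\psi_1=\psi-\bar\psi$ and $\psi_2=\bar\psi-\psi_0$. Since $Q$ is invariant under $O(d)\times O(r+1)$,
\[
Q(\psi)=Q(\psi_0)+Q(\psi_1)+Q(\psi_2).
\]
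We show that each term is nonnegative.

\smallskip
\emph{The term $Q(\psi_0)$.} The function $\psi_0$ depends only on $s$ and has integral zero on $M$. Fix a nonzero, nonnegative $\varphi\in C_c^\infty(0,\infty)$. By the implicit function theorem there is a smooth $\delta(\varepsilon)=O(\varepsilon^2)$ such that the graphs $\gamma_\varepsilon$ of
\[
\rho+\varepsilon\,\psi_0/\cos\theta+\delta(\varepsilon)\varphi
\]
satisfy $V(\gamma_\varepsilon)=V(\gamma)$. Because $\rho'<0$ on $(0,\infty)$, they are profiles for small $\varepsilon$. Let $M_\varepsilon$ be the corresponding hypersurfaces and $\psi^\varepsilon$ their normal velocities. Then $\psi^0=\psi_0$ and $\int_{M_\varepsilon}\psi^\varepsilon\,\dif A=0$. By Lemma \ref{lemEL},
\[
|S^q||S^r|\,\frac{\dif}{\dif\varepsilon}E(\gamma_\varepsilon)=\int_{M_\varepsilon}\sigma_{r+1}\psi^\varepsilon\,\dif A=\int_{M_\varepsilon}(\sigma_{r+1}-\Lambda)\psi^\varepsilon\,\dif A .
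\]
By Lemma \ref{lemHL}(i), the derivative of the right side at $\varepsilon=0$ is $Q(\psi_0)$. Since $E(\gamma_\varepsilon)$ is smallest at $\varepsilon=0$, we get $Q(\psi_0)\ge0$.

\smallskip
\emph{The term $Q(\psi_1)$.} The first positive eigenvalue of $S^q$ is $q$, and $T_a,T_b>0$. Therefore
\[
Q(\psi_1)\ge\int_{S^q\times S^r}\int_I\Big(T_c\dot\psi_1^2+\Big(\frac{qT_a}{s^2}-K\Big)\psi_1^2\Big)G_0\,\dif\tau\,\dif\omega\,\dif\eta .
\]
Put $\zeta=\sin\theta$, which is positive on $I$ by Lemma \ref{lemC1}. The function $\zeta\omega_1$ is a component of $\nu$, so $J(\zeta\omega_1)=0$. This equation reads
\[
\frac{\dif}{\dif\tau}(G_0T_c\dot\zeta)=\Big(\frac{qT_a}{s^2}-K\Big)G_0\zeta .
\]
Integrating by parts, the inner integral above equals
\[
\int_IT_c\,\zeta^2\Big(\frac{\dif}{\dif\tau}\frac{\psi_1}\zeta\Big)^2G_0\,\dif\tau\ge0 .
\]

\smallskip
\emph{The term $Q(\psi_2)$.} The function $\psi_2$ has mean zero on each copy of $S^r$. The same argument applies with $rT_b/\rho^2$ in place of $qT_a/s^2$ and with $\zeta=\cos\theta$, which is positive by Lemma \ref{lemvert}.

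\smallskip
Hence $M$ is stable, and in particular its index is at most one.

Finally, $u=s\sin\theta+\rho\cos\theta$ is positive, and $u=O(s^{2-d})$ by Lemma \ref{lemdecay}. Let $\chi$ be a cutoff function equal to $1$ for $s\le R$ and to $0$ for $s\ge2R$, with $|\grad\chi|\le2/R$. By Lemma \ref{lemHL}(ii),
\[
Q(\chi u)=\int_Mu^2\langle T_r\grad\chi,\grad\chi\rangle\,\dif A-(r+1)\Lambda\int_M\chi^2u\,\dif A .
\]
The first integral is $O(R^{2-d})$, by (iii) and Lemma \ref{lemcone}. So $Q(\chi u)<0$ for large $R$, and the index is exactly one. \qed

\section{Proof of Theorem \ref{thmB}}

Here $F\equiv1$, so $a=\sin\theta/s$, $b=\cos\theta/\rho$ and $c=\dot\theta$. It suffices to find an example with $\sigma_{r+1}=1$. The hypothesis can be written as
\begin{equation}\label{hardycond}
\frac{2rd}{r-1}<\frac{(d-2)^2}4 .
\end{equation}
For $a,b>0$, the equation $\sigma_{r+1}=1$ determines
\[
c=c(a,b)=\frac{G_0-G_{r+1}}{G_r}.
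\]
By \eqref{adm} and implicit differentiation, $\partial_ac<0$ and $\partial_bc<0$. Comparing terms gives $G_{r+1}\le CaG_r$, so $c\ge-Ca$.

\smallskip
\emph{Step 1: a local solution.} Fix a small $\rho_0>0$. Let $b_0=1/\rho_0$, and let $a_0>0$ solve $c(a_0,b_0)=a_0$. Then $d\,a_0b_0^r\le1$, so $a_0\le\rho_0^r$. In the variable $z=s^2$, the equation becomes
\[
2z\frac{\dif a}{\dif z}=c\Big(a,\frac{\sqrt{1-za^2}}{\rho}\Big)-a,\qquad
2z\frac{\dif\rho}{\dif z}=-\frac{za}{\sqrt{1-za^2}} .
\]
The right sides vanish at $(z,a,\rho)=(0,a_0,\rho_0)$. Their Jacobian with respect to $(a,\rho)$ at that point has eigenvalues $\partial_ac-1<0$ and $0$. As neither is positive, the Briot--Bouquet theorem gives a solution that is analytic in $z$ and has these initial values. It generates a hypersurface that is smooth near $x=0$. We continue the solution as long as $\rho>0$ and $\theta<\pi/2$. The angle $\theta$ cannot return to $0$, because $\dot\theta=\rho^r>0$ at such a point.

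\smallskip
\emph{Step 2: ordering of the curvatures.} Primes denote derivatives in $s$. We have
\[
sa'=c-a,\qquad \rho b'=(b-c)\tan\theta .
\]
As long as $c<b$, the function $b$ increases, and so
\[
s(c-a)'\le(\partial_ac-1)(c-a).
\]
Since $c-a=0$ at $s=0$, this gives $c\le a$, and then $a$ is nonincreasing. By continuity, the inequalities
\[
-Ca\le c\le a\le a_0<b_0\le b
\]
hold on the whole interval of existence.

Below, $o(1)$ denotes a quantity that tends to $0$ as $\rho_0\to0$, uniformly in $s$. In particular $a/b=o(1)$. Expanding $\sigma_{r+1}=1$ in powers of $b$ gives
\begin{equation}\label{exp}
qa+c=b^{-r}+O(a^2/b).
\end{equation}

\smallskip
\emph{Step 3: global existence.} Let $\xi=s\tan\theta/\rho=-s\rho'/\rho$. Consider the maximal interval, starting at $0$, on which $\xi<(d-2)/2$. On this interval $\sin\theta\tan\theta=\xi\rho a=o(1)$. Hence $\theta=o(1)$ and $b^{-r}=(1+o(1))\rho^r$. By \eqref{exp} and $c\le a$,
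\[
-\rho'\ge sa\ge(1-o(1))\,\frac{s\rho^r}d .
\]
Integrating, we obtain
\begin{equation}\label{upper}
s^2\rho^{r-1}\le\frac{2d}{r-1}+o(1).
\end{equation}
Next, $(\tan\theta)'=c/\cos^3\theta$ and $s^2a/\rho=\xi\cos\theta$. So \eqref{exp} also gives
\[
s\xi'=\xi^2-(d-2+o(1))\,\xi+(1+o(1))\,s^2\rho^{r-1}.
\]
By \eqref{hardycond} and \eqref{upper}, the right side is negative at $\xi=(d-2)/2$ when $\rho_0$ is small. Thus $\xi$ never reaches this value. In particular, $\theta$ stays small and $\rho$ does not vanish at any finite $s$. The solution is therefore global. It generates a hypersurface $M$ of the form \eqref{form}, with curvatures in $\Gamma_{r+1}$ by \eqref{adm}.

\smallskip
\emph{Step 4: strong stability.} Both $T_a$ and $T_c$ equal $(1+o(1))b^r$. By \eqref{exp},
\[
T_b=b^{r-1}(qa+c)+O(b^{r-2}a^2)=b^{-1}+O(b^{r-2}a^2).
\]
Since $a^2=o(1)s^{-2}$, it follows from \eqref{upper} that
\[
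K=rT_bb^2+qT_aa^2+T_cc^2=rb+O(b^ra^2)\le\Big(\frac{2rd}{r-1}+o(1)\Big)\frac{b^r}{s^2}.
\]
Also $b^rG_0\,\dif\tau=(1+o(1))s^q\,\dif s$. Dropping the derivatives along the two spheres, we get for every $\psi\in C_c^\infty(M)$
\[
Q(\psi)\ge\int_{S^q\times S^r}\int_0^\infty\Big((1-o(1))(\psi')^2-\Big(\frac{2rd}{r-1}+o(1)\Big)\frac{\psi^2}{s^2}\Big)s^{d-1}\,\dif s\,\dif\omega\,\dif\eta .
\]
For small $\rho_0$ this is nonnegative, by \eqref{hardycond} and Hardy's inequality
\[
\int_0^\infty(\psi')^2s^{d-1}\,\dif s\ge\frac{(d-2)^2}4\int_0^\infty\psi^2s^{d-3}\,\dif s .
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{thmC}}

Suppose first that $r=n-1$. Then $M$ is complete and locally strictly convex, so it bounds a convex set \cite{Sa} and its Gauss map is injective. Its Gauss--Kronecker curvature $\sigma_n/\det A_F$ has a positive lower bound, so its area is finite. Hence the convex set is bounded, and Theorem \ref{thmHL} applies.

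Now let $r\le1$ and $r\le n-2$. We normalize $H^F_{r+1}=1$ and put $\Lambda=\binom n{r+1}$. The Newton--Maclaurin inequalities give $H^F_1\ge1$, $H^F_r\ge1$ and
\begin{equation}\label{U}
U=\Lambda\big(nH^F_1-(n-r-1)H^F_{r+2}\big)\ge(r+1)\Lambda H^F_1 .
\end{equation}
Because $r\le1$, Lemma \ref{lemcone} yields $K\ge c_0\sigma_r$.

By stability, there are no two functions with disjoint compact supports on which $Q$ is negative. So $Q\ge0$ on functions supported outside some compact set. Let $\chi$ be a smooth function that vanishes near this set and equals $1$ outside a larger compact set. Let $t$ be the distance from a fixed point of $M$, and put $g=\varepsilon\min(t,2R-t)$. By the growth hypothesis, the inequality $Q\geq0$ extends to $\chi e^g$. Hence
\[
c_0\int_M\chi^2e^{2g}\sigma_r\,\dif A\le\int_M\chi^2e^{2g}K\,\dif A\le C\int_M(\varepsilon^2\chi^2+|\grad\chi|^2)e^{2g}\sigma_r\,\dif A .
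\]
Fix a small $\varepsilon>0$, absorb the first term on the right, and let $R\to\infty$. Since $\sigma_r\ge1$, we obtain
\begin{equation}\label{decay}
\int_Me^{2\varepsilon t}(1+\sigma_r+K)\,\dif A<\infty .
\end{equation}

We have $|X|\le C(1+t)$, together with
\[
\langle T_r\grad F(\nu),\grad F(\nu)\rangle\le CK,\qquad \langle T_r\grad u,\grad u\rangle\le|X|^2K .
\]
By \eqref{decay} and Lemma \ref{lemcone}, we may therefore use $F(\nu)$ and $u$ as test functions and integrate by parts as on a closed manifold. Lemma \ref{lemHL}(iii) gives $\int_Mu\,\dif A=\int_MF(\nu)H^F_r\,\dif A$. Thus
\[
\lambda:=\int_Mu\,\dif A\Big/\int_MF(\nu)\,\dif A\ge1 .
\]
The function $\psi=\lambda F(\nu)-u$ has integral zero. By stability, Lemma \ref{lemHL}(ii) and \eqref{U},
\[
0\le Q(\psi)=\lambda\int_MF(\nu)\big((r+1)\Lambda-\lambda U\big)\,\dif A\le0 .
\]
Equality forces $H^F_1=H^F_{r+2}=1$. By the equality case of Maclaurin's inequality, $S_F$ is the identity. So $X-\phi\circ\nu$ is constant, and by completeness $X(M)$ is a translate of the Wulff shape. \qed

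\begin{thebibliography}{99}

\bibitem{AdC} H. Alencar and M. do Carmo, \emph{Hypersurfaces of constant mean curvature with finite index and volume of polynomial growth}, Arch. Math. \textbf{60} (1993), 489--493.

\bibitem{AdR} H. Alencar, M. do Carmo and H. Rosenberg, \emph{On the first eigenvalue of the linearized operator of the $r$-th mean curvature of a hypersurface}, Ann. Global Anal. Geom. \textbf{11} (1993), 387--395.

\bibitem{ASZ} H. Alencar, W. Santos and D. Zhou, \emph{Stable hypersurfaces with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3301--3312.

\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

\bibitem{dC} M. do Carmo, \emph{Hypersurfaces of constant mean curvature}, Lecture Notes in Math. \textbf{1410}, Springer, 1989, 128--144.

\bibitem{Ch} X. Cheng, \emph{On constant mean curvature hypersurfaces with finite index}, Arch. Math. \textbf{86} (2006), 365--374.

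\bibitem{DM} M. G. Delgadino and F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE \textbf{12} (2019), 1613--1642.

\bibitem{ENR} M. F. Elbert, B. Nelli and H. Rosenberg, \emph{Stable constant mean curvature hypersurfaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3359--3366.

\bibitem{G} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} Y. J. He and H. Li, \emph{Stability of hypersurfaces with constant $r$-th anisotropic mean curvature}, arXiv preprint, January 2008.

\bibitem{HLMG} Y. J. He, H. Li, H. Ma and J. Q. Ge, \emph{Compact embedded hypersurfaces with constant higher order anisotropic mean curvatures}, Indiana Univ. Math. J. \textbf{58} (2009), 853--868.

\bibitem{Hs} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces. I}, J. Differential Geom. \textbf{17} (1982), 337--356.

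\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.

\bibitem{LR} F. J. L\'opez and A. Ros, \emph{Complete minimal surfaces with index one and stable constant mean curvature surfaces}, Comment. Math. Helv. \textbf{64} (1989), 34--43.

\bibitem{P} B. Palmer, \emph{Stability of the Wulff shape}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3661--3667.

\bibitem{R} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Sa} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

\bibitem{dS} A. M. da Silveira, \emph{Stability of complete noncompact surfaces with constant mean curvature}, Math. Ann. \textbf{277} (1987), 629--638.

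\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\end{thebibliography}
\end{document}
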